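# Positive solutions of the logarithmic Schrödinger equation with large, nonsymmetric potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge2$ and let $V$ be continuous with a finite limit $V_\infty$ at infinity. We prove that $-\Delta u+Vu=u\log u^2$ has a positive solution whenever $V\le V_\infty+O(|x|^{1-N})$. It has infinitely many positive solutions if $V\le V_\infty+O(|x|^{-1})$ and, in one open cone, $V-V_\infty$ is positive and decays more slowly than every Gaussian. We assume no symmetry, smallness, differentiability or asymptotic expansion of $V$. The same results hold for power nonlinearities, with exponentials in place of Gaussians.

## 1. Introduction

We study
$$-\Delta u+V(x)u=u\log u^2\quad\text{in }\mathbb R^N. \tag{1}$$
In our results $N\ge 2$, $V$ is continuous, and $V(x)\to V_\infty\in\mathbb R$ as $|x|\to\infty$. A solution is a weak solution in
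$$W=\{u\in H^1(\mathbb R^N):u^2\log u^2\in L^1\}.$$
Its energy is $J(u)=\frac12\|u\|_2^2$. A ground state is a nontrivial solution of least energy. For $V\equiv V_\infty$ this energy is $c_\infty=\frac12e^{V_\infty+N}\pi^{N/2}$.

### Previous results

Ji and Szulkin [JS] obtained infinitely many solutions when $V\to+\infty$. For finite $V_\infty$ they obtained one positive ground state, assuming $V\le V_\infty$ everywhere and $\sigma(-\Delta+V+1)\subset(0,\infty)$. The best later results that I know for finite $V_\infty$ are the following.

* Feng, Tang and Zhang [FTZ] allow $V$ to exceed $V_\infty$. They find a positive solution by a min–max below $2c_\infty$, which needs a bound on the size of $V-V_\infty$. In the recent extension [OZL] the bound is $\sup V<V_\infty+\log 2$.
* Wang, Zhang and Zhang [WZZ] obtain infinitely many positive solutions for **radial** $V=V_\infty+a|x|^{-m}+o(|x|^{-m})$, with $a>0$ and $m>1$.
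* Liu, Wei and Zou [LWZ], following [CPS], remove the symmetry. They assume that $\sup_y\|V-V_\infty\|_{L^{N/2}(B_1(y))}$ is **small**, and that $(V-V_\infty)e^{\zeta|x|^2}\to+\infty$ in all directions for a suitable $\zeta>0$.

### New results

**Theorem A.** *If $V(x)\le V_\infty+C|x|^{1-N}$ for some $C$ and all large $|x|$, then (1) has a positive solution. If $\int (V-V_\infty)e^{-|x-y|^2}dx\le0$ for some $y$, then (1) has a positive ground state.*

For $N\ge2$ this contains [JS, Theorem 1.2], without the spectral hypothesis. The ground state assertion is the easy part. The main point is that $V$ is arbitrary on any bounded set and may approach $V_\infty$ from above at a polynomial rate.

**Theorem B.** *Assume:*

* **(V1)** *$V(x)\le V_\infty+C|x|^{-1}$ for some $C$ and all large $|x|$.*
* **(V2)** *There is a nonempty open set $\Omega\subset S^{N-1}$ such that, for every $\kappa>0$, we have $V(x)\ge V_\infty+e^{-\kappa|x|^2}$ for all large $|x|$ with $x/|x|\in\Omega$.*

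*Then (1) has infinitely many positive solutions. More precisely, there are positive solutions $u_n$ for which the fractional parts of $J(u_n)/c_\infty$ are nonzero and tend to $0$.*

For example, Theorem B applies to $V=V_\infty+a(x)(1+|x|)^{-m}$ with $m\ge1$. Here $a$ can be any bounded continuous function with a positive lower bound far out in one cone.

**Theorem C.** *Let $\inf V>0$ and $2<p<2^*$, where $2^*=2N/(N-2)$, or $\infty$ if $N=2$. The equation $-\Delta u+Vu=u^{p-1}$ has a positive solution in $H^1$ if $V\le V_\infty+C|x|^{1-N}$ for large $|x|$. It has infinitely many if (V1) holds and (V2) holds with $e^{-\kappa|x|}$ in place of $e^{-\kappa|x|^2}$.*

For the power equation, the existence theorem of Bahri and Lions [BL] requires an exponential bound at infinity. Wei and Yan [WY] proved multiplicity for radial $V=V_\infty+a|x|^{-m}+O(|x|^{-m-\sigma})$ with $a,\sigma>0$ and $m>1$. They conjectured that symmetry is unnecessary. Nonsymmetric results are known in these cases:

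* small potentials [CPS];
* the plane [DS];
* potentials exponentially close to radial ones [MP];
* the above expansion with $\sigma>2$ and $m\min\{1,\frac{p-2}2\}>2$ [DWY, HLWW].

Theorem C gives infinitely many positive solutions for all $m\ge1$ and $N\ge2$.

**Limitations.** I do not prove that the energies in Theorems B and C are unbounded. Tails above $V_\infty$ that decay more slowly than $1/|x|$ are not covered by the multiplicity results. Such tails, and some Gaussian ones, are allowed in [LWZ] under their smallness assumption.

**Method.** Without positive solutions, compactness can fail only at integer multiples of $c_\infty$. We show that certain families of $k$ bumps contract below $(k+\varepsilon)c_\infty$. For Theorem A, this contradicts the topological argument of Bahri and Coron [BC], as used in [BL]. For Theorem B, we put the bumps on circles, as suggested by the rings in [WY]. A new linking argument shows that the resulting min–max level is strictly greater than $kc_\infty$.

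## 2. The variational setting

Replacing $u$ by $e^{V_\infty/2}u$, we assume $V_\infty=0$. Put
$$\mathcal E_0(u)=\int\big(|\nabla u|^2-u^2\log u^2\big),\qquad \mathcal E(u)=\mathcal E_0(u)+\int Vu^2,\qquad m_*=e^N\pi^{N/2}.$$
Fix $q\in(2,2^*)$. We use three known facts.

**(F1)** [Ca] With its translation-invariant Orlicz–Sobolev norm, $W$ is a Banach space in which $C_c^\infty$ is dense, and $\mathcal E\in C^1(W)$. A set is bounded in $W$ exactly when $\|u\|_{H^1}+\int u^2|\log u^2|$ is bounded on it.

**(F2)** [LL, Theorem 8.14] If $\|u\|_2^2=m$, then $\mathcal E_0(u)\ge m\log(m_*/m)$. If $m=1$, then also $\mathcal E_0(u)\ge\frac12\|\nabla u\|_2^2-C$.

**(F3)** Nonnegative solutions are $C^1$ and vanish at infinity, by elliptic regularity. They are zero or positive [Va]. For $V=0$, the positive solutions are the translates of $U=e^{(N-|x|^2)/2}$, and $\|U\|_2^2=m_*$. See [DMS] for $N\ge3$ and [SZ, Tr] for $N=2$.

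Let $X=\{u\in W:\|u\|_2=1\}$. Given an integer $k\ge2$, set $K=\log(k+1)+\|V\|_\infty+1$ and
$$M(u)=m_*^{-1}\exp\big(\mathcal E(u)+K\|u^-\|_2^2\big),\qquad u\in X,$$
where $u^-=\max(-u,0)$. This is a $C^1$ functional with $M\ge e^{-\|V\|_\infty}$. On nonnegative functions it does not depend on $k$. Its sublevel sets are bounded in $W$, by (F1), (F2) and Sobolev's inequality.

We write $M'$ for the derivative along $X$, and use the standard deformation lemma [Wi, Lemmas 2.3 and 5.15].

**(D)** Let $A\subset X$. Suppose $\|M'\|\ge8\varepsilon/r$ at all points within distance $2r$ of $A$ where $|M-c|\le2\varepsilon$. Then there is a homotopy $h_t$ of $X$, with $h_0=\mathrm{id}$, that does not increase $M$, moves points by at most $r$, and fixes points with $|M-c|>2\varepsilon$. Moreover $h_1(A\cap\{M\le c+\varepsilon\})\subset\{M\le c-\varepsilon\}$.

Let $\mathbb S=S^{N-1}$, with the Euclidean distance. Let $\mathcal P$ be the compact convex set of probability measures on $\mathbb S$, with the 1-Wasserstein distance. For $u\in X$, let $\nu(u)\in\mathcal P$ be the image of $u^2dx$ under $x\mapsto x/|x|$. The map $\nu$ is Lipschitz. Put
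$$\Sigma_j=\Big\{\tfrac1j\sum_{i=1}^j\delta_{\theta_i}:\theta_i\in\mathbb S\Big\},$$
where repeated points are allowed.

**Lemma 1.** *Suppose $M(u_n)\to c\le k+1$ and $M'(u_n)\to0$. Then $c=\|w\|_2^2/m_*+j$, where $j\ge0$ is an integer and $w$ is zero or a positive solution of (1). If $w=0$, a subsequence of $\nu(u_n)$ converges to a point of $\Sigma_j$.*

*Proof.* The sequence is bounded in $W$. With $\lambda_n=\log(m_*M(u_n))$,
$$-\Delta u_n+Vu_n-u_n\log u_n^2-Ku_n^--\lambda_nu_n\to0\quad\text{in }W^*.$$
Testing with $-u_n^-$ and using (F2) gives
$$\big(K-\|V\|_\infty-\log M(u_n)\big)\|u_n^-\|_2^2\le o(1).$$
Hence $u_n^-\to0$ in $L^2$. Therefore $v_n=\sqrt{cm_*}\,u_n$ solves (1) up to an error tending to $0$ in $W^*$.

We pass to subsequences as needed. By local compactness and Fatou's lemma, the weak $H^1$ limit $w$ of $v_n$ is a nonnegative solution. Likewise, if $|y_n|\to\infty$, every nonzero weak limit of $v_n(\cdot+y_n)$ is a translate of $U$, by (F3).

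Suppose we have found $j\ge0$ sequences $y_n^i$, diverging from the origin and from one another, with $v_n(\cdot+y^i_n)\rightharpoonup U$. The remainder $r_n=v_n-w-\sum_iU(\cdot-y_n^i)$ satisfies
$$\|r_n\|_2^2=cm_*-\|w\|_2^2-jm_*+o(1).$$
If $r_n\not\to0$ in $L^q$, Lions' lemma [Wi, Lemma 1.21] provides a further such sequence. The identity bounds $j$, so eventually $r_n\to0$ in $L^q$.

Since $r_n$ is bounded in $W$, splitting at $|r_n|=\tau<1$ gives
$$\|r_n\|_2^2\le \frac{C}{|\log\tau|}+\tau^{2-q}\|r_n\|_q^q.$$
Thus $r_n\to0$ in $L^2$. Both assertions follow, with $\theta_i=\lim y_n^i/|y_n^i|$. ∎

**The ground state assertion.** Put $g=\pi^{-N/2}e^{-|x|^2}$. A nontrivial solution $w$ has $\mathcal E(w)=0$, so
$$\|w\|_2^2/m_*=M(|w|/\|w\|_2)\ge\inf M.$$
If $\inf M<1$, apply Lemma 1 to a minimizing Palais–Smale sequence. Then $j=0$, and $w$ is a positive ground state.

Now suppose $(V*g)(y)\le0$. Then $M(\sqrt{g(\cdot-y)})=e^{(V*g)(y)}\le1$. Either $\inf M<1$, or this Gaussian is itself a minimizer and a multiple of it is a positive ground state. ∎

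## 3. Contracting crowded configurations

For $R\ge1$ and $\mu\in\mathcal P$ define
$$f_R(\mu)=\Big(\int g(\cdot-R\theta)\,d\mu(\theta)\Big)^{1/2}\in X.$$
This function and its gradient have Gaussian bounds, locally uniformly in $R$. By dominated convergence, $(R,\mu)\mapsto f_R(\mu)$ is continuous into $W$.

Set $\gamma(R)=\sup_{|y|\ge R}(V^+*g)(y)$. It is nonincreasing and tends to $0$. If $V\le C|x|^{-a}$ at infinity, then $\gamma(R)=O(R^{-a})$.

**Lemma 2.**

1. *$\nu(f_R(\mu))\to\mu$ as $R\to\infty$, uniformly in $\mu$.*
2. *If $\mu=\sum_{i=1}^jt_i\delta_{\theta_i}$, then $M(f_R(\mu))\le e^{\gamma(R)}\Phi(t)$. Here $\Phi$ is continuous on the simplex and $\Phi\le j$, with equality only for equal weights.*
3. *For convex combinations, $M(f_R(\sum t_i\mu_i))\le\sum M(f_R(\mu_i))$.*
4. *For each $d>0$ there is $b(d)>0$ such that $M(f_R(\mu))\le(2-b(d))e^{\gamma(R)}$ whenever $\mu$ is supported on two points at distance at most $d/R$.*

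*Proof.* The distance in part 1 is at most $\frac2R\int|x|g$.

Let $u_i=f_R(\mu_i)$ and $u^2=\sum t_iu_i^2$. Pointwise,
$$|\nabla u|^2\le\sum t_i|\nabla u_i|^2,\qquad -u^2\log u^2\le-\sum t_iu_i^2\log(t_iu_i^2).$$
The second inequality is strict if two weights are positive. Integrating and using Jensen's inequality,
$$\log M(u)\le\sum t_i\log\frac{M(u_i)}{t_i}\le\log\sum M(u_i).$$
This proves part 3, and part 2 with $\Phi(t)=\exp(-\sum t_i\log t_i)$.

For part 4, first take $V=0$. Then $M(f_R(\mu))<2$, and it depends continuously on $(t_1,R|\theta_1-\theta_2|)\in[0,1]\times[0,d]$. Compactness gives $b(d)$. The potential multiplies $M$ by at most $e^{\gamma(R)}$. ∎

Let $B_k\subset\mathcal P$ consist of the measures supported on at most $k$ points. Let $Z_k\subset B_k$ consist of those supported on a single circle
$$\{x\in\mathbb S:(x_3,\dots,x_N)=z\},\qquad |z|\le1.$$
For $N=2$ we have $Z_k=B_k$.

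**Lemma 3.** *Let $(Y_k,a)$ be $(B_k,N-1)$ or $(Z_k,1)$, and suppose $V\le C|x|^{-a}$ at infinity. Given $\varepsilon>0$, the following holds for all large $k$: for all sufficiently large $R$, the map $f_R|_{Y_k}$ is null-homotopic in $\{M<k+\varepsilon\}$.*

*Proof.* Put $R_k=\lambda k^{1/a}$. Since $\gamma(R_k)\le C'/(\lambda^ak)$, we can fix $\lambda$, independently of $k$, so that $ke^{\gamma(R_k)}<k+\varepsilon$. By Lemma 2(2), decreasing $R$ to $R_k$ is a homotopy in the required set.

The support of any $\mu\in Y_k$ is covered by at most $k/2$ sets of diameter at most $C_Nk^{-1/a}=d/R_k$. Here $d=C_N\lambda$ is independent of $k$. Write $\mu$ with $k$ atoms, allowing repetitions, and pair off atoms within each set. At most $k/2$ atoms remain, so there are at least $k/4$ pairs.

By Lemma 2, for $0\le t\le1$ and $k\ge4/b(d)$,
$$M\big(f_{R_k}((1-t)\mu+t\delta_{e_1})\big)\le e^{\gamma(R_k)}\big(k+1-b(d)k/4\big)<k+\varepsilon.$$
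This contracts the map to a point. ∎

From now on, homology and cohomology have $\mathbb Z_2$ coefficients. The set $C_j=B_j\setminus B_{j-1}$, with $B_0=\emptyset$, is a smooth manifold of dimension $jN-1$.

Moments of degree at most $2j$ embed $B_j$ as a compact semialgebraic set. Hence $(B_j,B_{j-1})$ and $\Sigma_j$ are triangulable. Since $B_{j-1}$ has codimension $N\ge2$, the sum of the top simplices of $B_j$ is a cycle. Its class $[B_j]\in H_{jN-1}(B_j)$ restricts to the local generator at every point of $C_j$.

## 4. Proof of Theorem A

Suppose there is no positive solution. Then $\inf M\ge1$. Fix $k$ as in Lemma 3, with $Y_k=B_k$ and $\varepsilon=1$, and put $X_j=\{M<j+1\}$. We prove for $j=1,\dots,k$ that
$$(f_R)_*[B_j]\ne0\ \text{ in }H_{jN-1}(X_j)\quad\text{for all large }R. \tag{2}$$
For $j=k$ this contradicts Lemma 3.

**Step 1: deformations.** Fix $j\le k$. A compact polyhedron is an absolute neighbourhood retract. So, for some $\tau>0$, there is a retraction $\mathrm{pr}$ of the open $3\tau$-neighbourhood of $\Sigma_j$ in $\mathcal P$ onto $\Sigma_j$. For small $\eta>0$ put
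$$Y=\{M<j+\eta\},\qquad Y'=\{M<j-\eta\},\qquad \mathcal U=\{u\in Y:\operatorname{dist}(\nu(u),\Sigma_j)<3\tau\}.$$
By Lemma 1, there are no Palais–Smale sequences at levels in $(j,j+1)$. By (D), a cycle in $Y$ that bounds in $X_j$ therefore bounds in $Y$.

Lemma 1 also shows that $\|M'\|$ is bounded away from zero where $M$ is close to $j$ and $\operatorname{dist}(\nu(u),\Sigma_j)\ge\tau/2$. Apply (D), with small $r$, to the set where this distance is at least $\tau$. For small $\eta$ we obtain a homotopy $h_t$ of $Y$ that does not increase $M$, changes $\nu$ by less than $\tau$, and satisfies
$$h_1(Y)\subset\mathcal U\cup Y'.$$
Take $R$ so large that $f_R(B_j)\subset Y$ and $\operatorname{dist}(\nu(f_R(\mu)),\mu)<\tau$ for all $\mu$. Put $F=h_1\circ f_R$ on $B_j$.

**Step 2: the case $j=1$.** Here $Y'=\emptyset$ and $\Sigma_1=B_1=\mathbb S$. Linear interpolation in $\mathcal P$, followed by $\mathrm{pr}$, is a homotopy from $\mathrm{pr}\circ\nu\circ F$ to the identity. Thus $(f_R)_*[B_1]$ is nonzero in $Y$, and hence in $X_1$.

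**Step 3: localization.** Let $j\ge2$. Suppose that (2) holds for $j-1$ but fails for $j$ at arbitrarily large $R$. Let $\mathrm{eq}:C_j\to\Sigma_j$ replace all weights by $1/j$, and put
$$A=\{\mu\in B_j:M(f_R(\mu))\ge j-\eta\}.$$
Choose $\eta$ small and then $R$ large. By Lemma 2(2), $A$ is a compact subset of $C_j$ on which $\operatorname{dist}(\mu,\mathrm{eq}(\mu))<\tau$. Let $O$ be a relatively compact open neighbourhood of $A$ in $C_j$ on which this inequality still holds. Then
$$F(B_j\setminus A)\subset Y',\qquad F(O)\subset\mathcal U,\qquad \mathrm{pr}\circ\nu\circ F\simeq\mathrm{eq}\ \text{ on }O.$$
The homotopy is again given by linear interpolation.

Let $[O]$ be the image of $[B_j]$ in $H_*(B_j,B_j\setminus A)\cong H_*(O,O\setminus A)$. By assumption and Step 1, $F_*[B_j]=0$ in $H_*(\mathcal U\cup Y')$. Excision gives $F_*[O]=0$ in $H_*(\mathcal U,\mathcal U\cap Y')$. By naturality of the cap product, for every $\xi\in H^*(\Sigma_j)$,
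$$F_*(\mathrm{eq}^*\xi\frown[O])=(\mathrm{pr}\circ\nu)^*\xi\frown F_*[O]=0. \tag{3}$$

**Step 4: removing one atom.** Let $L\subset C_j$ consist of the measures with an atom at $e_1$. It is a submanifold of codimension $N-1$, closed in $C_j$.

The cone map $(\mu,t)\mapsto(1-t)\mu+t\delta_{e_1}$ on $B_{j-1}\times[0,1]$ defines a class
$$z\in H_{(j-1)N}(B_j,B_{j-1}),\qquad \partial z=[B_{j-1}].$$
Its image lies in $L\cup B_{j-1}$, and it is a homeomorphism over $L$. Hence the image of $z$ in $H_*(O,O\setminus A)$ is the class carried by $L\cap O$.

Let $\mathbb G$ be a topological abelian group that is a $K(\mathbb Z_2,N-1)$. Let $\iota:\mathbb S\to\mathbb G$ represent the generator of $H^{N-1}(\mathbb S)$. The map $\frac1j\sum\delta_{\theta_i}\mapsto\sum\iota(\theta_i)$ defines a class $\xi\in H^{N-1}(\Sigma_j)$.

A small cap about $e_1$ contains at most one atom of each $\mu\in O$. Choose $\iota$ to vanish outside this cap. On $O$, the class $\mathrm{eq}^*\xi$ is then represented by applying $\iota$ to that atom. It is therefore the image of the Thom class of $L\cap O$. By Poincaré duality, $\mathrm{eq}^*\xi\frown[O]$ is the image of $z$.

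Now (3) gives $F_*z=0$ in $H_*(Y,Y')$. Taking boundaries,
$$(f_R)_*[B_{j-1}]=F_*[B_{j-1}]=0\quad\text{in }H_*(Y').$$
Since $Y'\subset X_{j-1}$, this contradicts the induction hypothesis. This proves (2) and Theorem A. ∎

## 5. Proof of Theorem B

Rotate so that $e_1\in\Omega$. Throughout this section $k=2^l$ with $l\ge1$, and $n_k=2k+N-3$.

### 5.1. A set that links with $Z_k$

The probability measures on a circle with at most $k$ support points form a space homeomorphic to $S^{2k-1}$ (Carathéodory; see [KK]). Thus $Z_k$ is obtained from $S^{2k-1}\times\{z\in\mathbb R^{N-2}:|z|\le1\}$ by collapsing each fibre over $|z|=1$. Hence $Z_k\cong S^{n_k}$.

We intersect this sphere with a binary-tree cycle, classical in the homology of configuration spaces (compare [Fu]). Near $e_1$, use $(x_2,\dots,x_N)\in\mathbb R^{N-1}$ as coordinates on $\mathbb S$. The circles defining $Z_k$ become lines parallel to $e_2$.

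Attach a unit vector $v_\omega\in\mathbb R^{N-1}$ to each of the $k-1$ words $\omega$ in the letters $\pm1$ of length less than $l$. Define $k$ points
$$p_\beta=\varepsilon_0\sum_{i=0}^{l-1}10^{-i}\beta_{i+1}v_{\beta_1\dots\beta_i},\qquad \beta\in\{\pm1\}^l,$$
with $\varepsilon_0>0$ so small that they always lie in $\Omega$. Let $\Pi$ be the set of all resulting measures $\frac1k\sum_\beta\delta_{p_\beta}$.

If $\beta$ and $\beta'$ first differ in place $i+1$, then $|p_\beta-p_{\beta'}|/(\varepsilon_010^{-i})\in[\frac{16}9,\frac{20}9]$. So the points are distinct, and their distances determine the labels up to an automorphism of the binary tree. Also, $v_\omega$ is a fixed multiple of the difference between the averages of the points in the two branches below $\omega$.

It follows that $\Pi$ is a compact embedded submanifold of $C_k$ without boundary. It is the quotient of $(S^{N-2})^{k-1}$ by the free action of the tree automorphisms. Its codimension is $kN-1-(k-1)(N-2)=n_k$.

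If the $p_\beta$ lie on a line parallel to $e_2$, the description of $v_\omega$ by averages forces every $v_\omega=\pm e_2$. All sign choices give the same measure $\mu_0$. Thus
$$Z_k\cap\Pi=\{\mu_0\}.$$
This intersection is transverse. Along $\Pi$, the weights are constant and the velocities $\dot p_\beta$ at $\mu_0$ are perpendicular to $e_2$. If such a variation is also tangent to $Z_k$, the velocities are all equal. Then every $\dot v_\omega$ vanishes. So the tangent spaces, which have complementary dimensions, meet only in $0$.

Next we define a map from measures near $\Pi$ to $C_k$. Write $D(\theta,\delta)$ for an open cap in $\mathbb S$. Choose $\delta\in(0,\frac1{10})$ such that, for every member of $\Pi$, the atoms $\theta_i$ are more than $20\delta$ apart and $D(\theta_i,\delta)\subset\Omega$. For $0<\alpha\le\min\{\delta/2,1/(3k)\}$ put
$$\mathcal T=\{\mu\in\mathcal P:\operatorname{dist}(\mu,\Pi)\le\alpha^2\}.$$
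For $\mu\in\mathcal T$, let $\theta_i$ be the atoms of a nearest member of $\Pi$. Markov's inequality for an optimal coupling gives
$$\mu\Big(\bigcup_i D(\theta_i,\alpha)\Big)\ge1-\alpha,\qquad \mu(D(\theta_i,\alpha))\ge\frac1k-\alpha. \tag{4}$$

Choose continuous $\phi,\zeta:[0,\infty)\to[0,1]$ as follows. The function $\zeta$ equals $1$ on $[0,2\delta]$ and $0$ on $[3\delta,\infty)$. The function $\phi$ equals $0$ on $[0,\frac1{3k}]$ and $1$ on $[\frac2{3k},\infty)$. Set
$$w_\mu(\theta)=\phi\Big(\int\zeta(|\theta-\theta'|)\,d\mu(\theta')\Big).$$
By (4), $w_\mu=1$ on each $D(\theta_i,\delta)$, and $w_\mu=0$ outside $\bigcup D(\theta_i,4\delta)$.

Hence $w_\mu\mu$ splits into $k$ nonzero pieces of diameter at most $8\delta$, more than $12\delta$ apart. This splitting does not depend on the choice of the $\theta_i$. Let $a_i$ be the masses of the pieces, and $b_i$ their barycentres projected radially to $\mathbb S$. Define
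$$r(\mu)=\frac{\sum a_i\delta_{b_i}}{\sum a_i}\in C_k.$$
The map $r$ is continuous, because $w_\mu$ depends continuously on $\mu$ in the uniform norm and the pieces stay separated. If $\mu\in\mathcal T\cap B_k$, then (4) gives exactly one atom in each small cap, so $r(\mu)=\mu$.

Define the compact set
$$\Lambda=\{\mu:\operatorname{dist}(\mu,\Pi)=\alpha^2,\ r(\mu)\in\Pi\}.$$
It is disjoint from $B_k$. For $\mu\in\Lambda$ the $a_i$ are equal, so
$$\mu(D(\theta_i,\delta))\le1/k\quad\text{for every }i. \tag{5}$$

**Lemma 4.** *The inclusion $Z_k\to\mathcal P\setminus\Lambda$ is not null-homotopic.*

*Proof.* Put $\mathcal Q=\mathcal P\setminus\Lambda$, $O=\{\operatorname{dist}(\cdot,\Pi)<\alpha^2\}$ and $E=O\cap r^{-1}(\Pi)$. Since $E\cup\Lambda=r^{-1}(\Pi)$ is compact, $E$ is closed in $\mathcal Q$. Excision gives a map
$$H_{n_k}(\mathcal Q)\to H_{n_k}(\mathcal Q,\mathcal Q\setminus E)\cong H_{n_k}(O,O\setminus E)\xrightarrow{r_*}H_{n_k}(C_k,C_k\setminus\Pi).$$
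We have $Z_k\cap E=\{\mu_0\}$, and $r$ is the identity on $Z_k\cap O$. So $[Z_k]$ maps to the class of a small disc transverse to $\Pi$ at $\mu_0$. This class is nonzero by the Thom isomorphism. ∎

### 5.2. An energy gap over $\Lambda$

Let $\chi_i$ be finitely many Lipschitz functions with $\sum\chi_i^2=1$. For $u\in X$ put $m_i=\|\chi_iu\|_2^2$. Expanding $\sum\mathcal E_0(\chi_iu)$, as in the IMS localization formula, and applying (F2) to each term gives
$$\log M(u)\ge\sum m_i\log\frac1{m_i}+\int Vu^2-\int u^2\sum\big(|\nabla\chi_i|^2-\chi_i^2\log\chi_i^2\big). \tag{6}$$

**Lemma 5.** *If $\alpha$ is small enough, then for every $T>0$ there is $c_T>0$ such that*
$$M(u)\ge k+c_T\int_{|x|<T}u^2\quad\text{whenever }\nu(u)\in\Lambda\text{ and }M(u)\le k+1.$$

*Proof.* By (V2), there is $R_0\ge1$ such that
$$v(\rho)=\inf\{V(x):R_0\le|x|\le\rho,\ x/|x|\in\Omega\}$$
is positive and $e^{\kappa\rho^2}v(\rho)\to\infty$ for every $\kappa>0$.

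Take $\theta_i$ as in (4) and (5) for $\mu=\nu(u)$. Set
$$G_i=\{|x|>R_0,\ x/|x|\in D(\theta_i,\delta)\},\qquad G=\bigcup G_i,$$
$$d(x)=\operatorname{dist}(x,\mathbb R^N\setminus G),\qquad \sigma(t)=\int_{d\le t}u^2.$$
Since $v>0$, it suffices to prove
$$\log\frac{M(u)}k\ge\sigma(0)+\frac12\int_GVu^2. \tag{7}$$

*Step 1: localization.* For $t\ge0$ and $h>0$ put
$$\psi=\frac\pi2\min\Big\{1,\frac{(d-t)^+}h\Big\},\qquad \chi_0=\cos\psi,\qquad \chi_i=1_{G_i}\sin\psi\quad(1\le i\le k).$$
The sum in the last integral of (6) is at most $1+3h^{-2}$, and it vanishes where $d>t+h$. Also $\sigma(t)\le m_0\le\sigma(t+h)$. By (5), $m_i\le1/k$ for $i\ge1$. Therefore
$$\sum_{i=0}^km_i\log\frac1{m_i}\ge\log k+m_0\log\frac1{km_0}.$$
Whenever $\sigma(t+h)\le1/k$, we obtain
$$\log\frac{M(u)}k\ge\sigma(t)\log\frac1{k\sigma(t+h)}-\Big(1+\frac3{h^2}\Big)\sigma(t+h)-\|V\|_\infty\sigma(0)+\int_GVu^2. \tag{8}$$
The first term on the right is read as $0$ if $\sigma(t)=0$.

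*Step 2: choice of scale.* Fix a positive integer $j_0$ such that
$$\frac{j-\log k}e-1-\frac j{12}\ge\|V\|_\infty+1\quad\text{for }j\ge j_0.$$
Put $s=\frac12e^{-j_0}$, and choose $\rho$ with $\int_{|x|<\rho}u^2=s$.

Let $\mathcal K$ be the union of the cones over the caps $D(\theta_i,\alpha)$. The functions under consideration are bounded in $L^q$. By (4) and Hölder's inequality, for each fixed $T$,
$$\int_{|x|<T}u^2\le\alpha+C\,|\mathcal K\cap\{|x|<T\}|^{1-2/q}\to0\quad\text{as }\alpha\to0.$$
Hence $\rho\to\infty$ and $\sigma(0)\to0$ as $\alpha\to0$, uniformly in $u$.

Once $\rho>2R_0$, every $x\in\mathcal K$ with $|x|\ge\rho$ has $d(x)>\delta\rho/4$. For small $\alpha$ we therefore have
$$\sigma(\delta\rho/4)\le s+\alpha\le e^{-j_0},\qquad \int_GVu^2\ge\frac s2\,v(\rho). \tag{9}$$

*Step 3: iteration.* Put $j_1=\lfloor(\delta\rho/96)^2\rfloor$, which exceeds $j_0$ for small $\alpha$. Define
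$$t_{j_0}=\delta\rho/4,\qquad t_{j+1}=t_j-6/\sqrt j.$$
Then $t_{j_1}\ge\delta\rho/4-12\sqrt{j_1}\ge\delta\rho/8\ge1$.

Suppose the inequality $\sigma(t_j)\le e^{-j}$ first fails at an index $j+1\le j_1$. Apply (8) with $t=t_{j+1}$ and $h=6/\sqrt j$. The first two terms on the right add up to at least
$$e^{-j}\Big(\frac{j-\log k}e-1-\frac j{12}\Big)\ge(\|V\|_\infty+1)\sigma(0).$$
This gives (7).

Otherwise $\sigma(1)\le e^{-j_1}$. Then (8) with $t=0$ and $h=1$ gives
$$\log\frac{M(u)}k\ge\sigma(0)+\int_GVu^2-(5+\|V\|_\infty)e^{-j_1}.$$
Since $e^{j_1}v(\rho)\to\infty$ as $\rho\to\infty$, (9) gives (7) for small $\alpha$. ∎

Fix $\alpha$ as in Lemma 5.

**Lemma 6.** *We have $\beta_k:=\inf\{M(u):\nu(u)\in\Lambda\}>k$.*

*Proof.* Otherwise, by Lemma 5, there are $u_n$ with $M(u_n)\to k$, $u_n\to0$ in $L^2_{\rm loc}$, and $\nu(u_n)\to\mu\in\Lambda$.

Let $\zeta_i$ be Lipschitz functions on $\mathbb S$ with $\sum\zeta_i^2=1$. Apply (6) with $\chi_0=\cos\psi$ and $\chi_i=\zeta_i(x/|x|)\sin\psi$, where now $\psi=\frac\pi2\min\{1,(|x|-1)^+\}$. Both $V$ and the $|\nabla\chi_i|^2$ are bounded and vanish at infinity, so their contributions tend to $0$. With $m_i=\int\zeta_i^2d\mu$, we get
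$$\log k\ge\sum m_i\log\frac1{m_i}+\int\sum\zeta_i^2\log\zeta_i^2\,d\mu.$$

Let $(A_i)$ be a finite partition of $\mathbb S$ with $\mu$-null boundaries. Letting $\zeta_i\to1_{A_i}$ $\mu$-almost everywhere yields
$$\log k\ge\sum\mu(A_i)\log\frac1{\mu(A_i)}.$$
Take nested partitions of this kind with mesh tending to $0$. Monotone convergence gives
$$\log k\ge\int\log\frac1{\mu(\{\theta\})}\,d\mu(\theta).$$
By (4) and (5), every atom of $\mu$ has mass at most $1/k$. Hence $\mu(\{\theta\})=1/k$ for $\mu$-almost every $\theta$. Thus $\mu\in B_k$, which contradicts $\Lambda\cap B_k=\emptyset$. ∎

### 5.3. Conclusion

Fix $\varepsilon\in(0,1)$, and take $k=2^l$ large enough for Lemma 3 with $Y_k=Z_k$. By Lemmas 2, 3 and 6, we can choose $R$ such that:

* $\max_{Z_k}M\circ f_R<\beta_k$;
* $\operatorname{dist}(\nu(f_R(\mu)),\mu)<\operatorname{dist}(Z_k,\Lambda)$ for $\mu\in Z_k$;
* $f_R|_{Z_k}$ is null-homotopic in $\{M<k+\varepsilon\}$.

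Regard $Z_k$ as the boundary of a closed ball of dimension $n_k+1$. Let
$$c=\inf_F\max M\circ F,$$
where $F$ runs over the continuous extensions of $f_R|_{Z_k}$ to the ball, with values in $X$. The third property gives $c<k+\varepsilon$.

By the second property, $\nu\circ f_R$ is linearly homotopic to the inclusion of $Z_k$ within $\mathcal P\setminus\Lambda$. By Lemma 4, the image of every $\nu\circ F$ meets $\Lambda$. Hence
$$k<\beta_k\le c<k+\varepsilon.$$

By the first property and (D), there is a Palais–Smale sequence at level $c$. Since $c$ is not an integer, Lemma 1 gives a positive solution $w$. The fractional part of $J(w)/c_\infty=\|w\|_2^2/m_*$ equals $c-k\in(0,\varepsilon)$. As $\varepsilon$ is arbitrary, Theorem B follows. ∎

## 6. Proof of Theorem C

The arguments above use the equation only through Lemmas 1, 2, 5 and 6, the properties of $\gamma$, and the continuity properties of $\nu$ and $f_R$. We verify these for the power equation.

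After scaling, write the potential as $1+V$, with $V\to0$ and $a_0=\inf(1+V)>0$. Let $S_p$ be the best constant in $\|u\|_{H^1}^2\ge S_p\|u\|_p^2$. Let $U$ be its positive radial optimizer with $\|U\|_p=1$. It decays exponentially and satisfies $|\nabla U|\le CU$. Set
$$X=\{u\in H^1:\|u^+\|_p=1\},\qquad Q(u)=\int\big(|\nabla u|^2+(1+V)u^2\big),\qquad M=(Q/S_p)^{p/(p-2)}.$$
The manifold $X$ is $C^2$, so (D) applies. Let $\nu(u)$ be the angular distribution of $(u^+)^p$, and put
$$f_R(\mu)=\Big(\int U^p(\cdot-R\theta)\,d\mu(\theta)\Big)^{1/p}.$$
Again $\nu$ is Lipschitz and $f_R(\mu)$ is continuous in $(R,\mu)$.

**Lemma 1.** Testing a Palais–Smale sequence with $u_n^-$ gives $u_n^-\to0$. By the standard splitting theorem [BeC, BL], along a subsequence $Q(u_n)^{1/(p-2)}u_n$ is, up to $o(1)$ in $H^1$, a nonnegative solution $w$ plus finitely many diverging, mutually separating positive solutions of the limit equation. These are unique up to translation [Kw]. This proves Lemma 1 with $c=\|w\|_p^p/S_p^{p/(p-2)}+j$.

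**Lemma 2.** Part 1 is unchanged. If $u^p=\sum t_iu_i^p$, then $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^2}$ gives
$$|\nabla u|^2\le\sum t_i^{2/p}|\nabla u_i|^2,\qquad u^2\le\sum t_i^{2/p}u_i^2.$$
The second inequality is strict if two weights are positive. Thus $Q(u)\le\sum t_i^{2/p}Q(u_i)$, and Hölder's inequality gives part 3. Parts 2 and 4 follow as before, with
$$\Phi(t)=\Big(\sum t_i^{2/p}\Big)^{p/(p-2)},\qquad \gamma(R)=\frac{2p}{(p-2)S_p}\sup_{|y|\ge R}(V^+*U^2)(y).$$

**Lemma 5.** Keep $G$, $d$, $v$ and the cutoffs $\chi_i$. Now $e^{\kappa\rho}v(\rho)\to\infty$ for every $\kappa>0$. Put
$$\ell=S_pk^{1-2/p},\qquad h=\sqrt{24/a_0},\qquad L=8\ell/a_0,\qquad \sigma(t)=\int_{d\le t}\big(u^2+L(u^+)^p\big).$$
The level $M=k$ corresponds to $Q=\ell$. Fix $s\in(0,\frac12)$ with $S_p(2s)^{2/p-1}\ge L$, and choose $\rho$ with $\int_{|x|<\rho}(u^+)^p=s$.

Step 2 of Lemma 5, with $q\in(p,2^*)$, shows that $\rho\to\infty$ uniformly as $\alpha\to0$. For small $\alpha$ it also gives
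$$\int_{d\le\delta\rho/4}(u^+)^p\le2s,\qquad\int_{d\le h}(u^+)^p\le s/2.$$
Interpolation between $L^2$ and $L^q$ on $\{|x|<\rho,\ d>h\}$ then gives $\int_{d>h}Vu^2\ge c\,v(\rho)$, with $c>0$ independent of $u$ and $\alpha$.

Let $0\le t\le\delta\rho/4-h$. By the choice of $s$ and by (5), respectively,
$$Q(\chi_0u)\ge\frac{a_0}2\sigma(t),\qquad Q(\chi_iu)\ge\ell\|\chi_iu^+\|_p^p+\int V\chi_i^2u^2\quad(i\ge1).$$
Since $Q(u)=\sum Q(\chi_iu)-\int u^2\sum|\nabla\chi_i|^2$, it follows that
$$Q(u)-\ell\ge\frac{a_0}2\sigma(t)-\frac{a_0}8\sigma(t+h)+\int_{d>t+h}Vu^2.$$

If $\sigma(t)\ge\frac12\sigma(t+h)$ for some such $t$, use that $t$. Otherwise $\sigma(h)\le C2^{-\delta\rho/(4h)}=o(v(\rho))$, and we use $t=0$. In both cases, for small $\alpha$,
$$Q(u)-\ell\ge\frac{a_0}8\sigma(t+h)+\frac12\int_{d>t+h}Vu^2.$$
This proves Lemma 5.

**Lemma 6.** The same angular cutoffs, with Sobolev's inequality in place of (F2), give $k^{1-2/p}\ge\sum\mu(A_i)^{2/p}$. Refining the partitions yields
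$$k^{1-2/p}\ge\int\mu(\{\theta\})^{2/p-1}\,d\mu(\theta).$$
All atoms have mass at most $1/k$, so again $\mu\in B_k$, a contradiction.

Lemma 3 and Sections 4, 5.1 and 5.3 now apply unchanged. This proves Theorem C. ∎
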